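\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{method}[lemma]{Method}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\dt{\partial_t}
\def\dtt{\partial_{tt}}
\def\dtau{\partial_\tau}
\def\dtautau{\partial_{\tau\tau}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\ba{\mathbf{a}}
\def\la{\langle}
\def\ra{\rangle}

\title[Local mass scaling on arbitrary meshes]{Local mass scaling of arbitrary order \\ for wave equations on arbitrary meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A mass scaling technique for acoustic, elastic, and electromagnetic waves is constructed which is local, has a guaranteed time step, and retains the accuracy of the Galerkin method. It applies to every conforming approximation space and to measurable coefficients, and no constant depends on the mesh or the polynomial degree. The given space is multiplied by a partition of unity of width $H$, and every patch receives one mass block. For any $m\ge1$, all discrete frequencies are bounded by $Cmc/H$, where $c$ is the wave speed, and the error is bounded by approximation errors in the given space plus a term of order $H^{2m}$. The factor $m/H$ is shown to be optimal. A variant of order $2m-1$ is free of spurious low modes in the acoustic and elastic cases. The analysis rests on a weighted Bernstein inequality for approximately polyharmonic functions, which takes the place of all inverse estimates.
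\end{abstract}

\maketitle

\section{Introduction}

We study explicit time stepping for linear wave equations of the form
\begin{equation}\label{eq:wave}
\eps\,\dtt u + D^*(\nu D u) = f \qquad\text{in }\Omega,\ t>0 .
\end{equation}
The operator $D$ is the gradient in acoustics, the symmetric gradient in elastodynamics, and the curl for Maxwell's equations, while $\eps$ and $\nu$ describe the material. A conforming discretization gives a system $\mathsf M\ddot{\mathsf u}+\mathsf K\mathsf u=\mathsf f$, whose largest frequency limits the time step $\tau$. The argument of Courant, Friedrichs, and Lewy \cite{CFL} only demands that the stencil reach a distance $c\tau$. The actual restriction can be far worse. A single tiny cell, sliver, or thin shell element determines the largest frequency, which moreover grows like $p^2$ with the polynomial degree.

The standard remedy in structural dynamics is \emph{selective mass scaling}: artificial inertia is added in order to lower the highest frequencies; see \cite{Cocchetti,Olovsson,Tkachuk}. One would like such a modification to have three properties.
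\begin{enumerate}
\item[(P1)] The inverse of the scaled mass acts locally.
\item[(P2)] A stable time step is guaranteed in terms of the stencil radius, the wave speed, and the order, whatever the mesh.
\item[(P3)] The accuracy of the Galerkin method is retained.
\end{enumerate}
In their review \cite{VSB}, Voet, Sande, and Buffa identify the cost of inverting the scaled mass, the lack of rigorous step size bounds, and the loss of accuracy as the common shortcomings of existing techniques. For instance, the scaling $\mathsf M+\tau^2\mathsf K$ has a guaranteed time step, but it needs a global solve and is only second order accurate. Stabilizations such as \cite{Buerchner,Stoter} are designed for the cut cells of a regular background grid. To our knowledge, it has been open whether (P1)--(P3) can be achieved together on general meshes.

Several other approaches address parts of the problem. Warburton and Hagstrom \cite{WH} reduce the growth of the spectral radius with $p$ on structured meshes; see also \cite{AZHL}. Recent high order schemes on tetrahedra still show steps of size $h/p^2$ \cite{CKSW}. Local time stepping \cite{DiazGrote} confines the small steps to the small cells, but their number still depends on these cells. Peterseim and Schedensack \cite{PS} relax the step restriction on adaptive meshes by passing to a reduced space. Closest to our aims are localized implicit methods for the acoustic equation. Gallistl and Maier \cite{GM} treat first order elements on quasi-uniform meshes, with overlaps that contain logarithmic factors. Buchholz and Hochbruck \cite{BH} enlarge the leapfrog step for lumped linear elements in proportion to the number of overlap layers. Buchholz and Maier \cite{BM} admit elements of any order without a step restriction, and bound the distance to the Crank--Nicolson solution by a term that decays exponentially with the overlap. A bound of this type asks for more overlap as the required accuracy increases.

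\subsection*{Main contributions}
We show that (P1)--(P3) can be achieved for \emph{every} conforming space $V_h$ and to any order, once $V_h$ is enlarged by its products with a partition of unity. The scheme conserves an energy, and the patch width is a fixed multiple of $c\tau$ for each order. We use no shape regularity, no Korn inequality, and no regularity of the domain or the coefficients, and all constants are explicit. We also prove that the relation between order, patch width, and largest frequency is optimal up to a constant.

Some ingredients are known. The enlarged space is a partition of unity space in the sense of \cite{MB}, and the leading term of our mass blocks is Schweitzer's variational lumping \cite{Schweitzer}. We add to it least-squares terms in discrete negative norms, as in \cite{BLP}, which measure how far a function is from being polyharmonic on the patch. The main new step is Lemma~\ref{lem:bernstein}, which shows that these terms control the energy with a constant linear in the order. Its proof uses the change of variables of mapped tent pitching \cite{GSW}. Finally, the passage from a block diagonal mass matrix on a larger space to a local inverse mass matrix is the algebraic reduction used by Radu and Egger \cite{RE} for edge elements.

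\subsection*{Outline}
Section~\ref{sec:notation} fixes the setting, and Section~\ref{sec:main} states the method and the results. Stability and convergence are proven in Section~\ref{sec:proofs}, the algebraic reduction and the lower bound in Section~\ref{sec:algebra}. Applications follow in Section~\ref{sec:appl}, and limitations are discussed in Section~\ref{sec:discussion}.

\section{Notation and basic assumptions}\label{sec:notation}

Let $D=\sum_{j=1}^d S_j\partial_j$ with constant real matrices $S_j$, and put $S(\xi)=\sum_j\xi_jS_j$. For Lipschitz functions $\chi$ we then have the product rule
\begin{equation}\label{eq:leibniz}
D(\chi v)=\chi Dv+S(\nabla\chi)v .
\end{equation}
We make the following assumptions on the problem.
\begin{enumerate}
\item[(A1)] $\Omega\subset\RR^d$ is bounded and open. The matrix fields $\eps,\nu$ are measurable, symmetric, bounded, and uniformly positive definite. The space $V$ is a closed subspace of $\{v\in L^2: Dv\in L^2\}$ which contains $C_0^\infty(\Omega)$ and is invariant under multiplication by Lipschitz functions on $\RR^d$.
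\item[(A2)] $f\in C^\infty(\RR;V')$, and $f$ and $u$ vanish for $t\le0$.
\end{enumerate}
Essential, natural, and mixed boundary conditions are covered by the choice of $V$. The bounds for $\eps$ and $\nu$ will not enter the estimates.

\subsection*{Function spaces}
All $L^2$ products carry the material weights. We write $(u,v)=\int_\Omega\eps u\cdot v$ for fields and $(y,z)=\int_\Omega\nu y\cdot z$ for quantities such as $Dv$ or $S(\xi)v$, and $\|\cdot\|$ for both norms. Let $a(u,v)=(Du,Dv)=\la Au,v\ra$. The weak form of \eqref{eq:wave} is
\begin{equation}\label{eq:weak}
(\dtt u,v)+a(u,v)=\la f,v\ra\qquad\forall v\in V .
\end{equation}
It has a unique solution $u\in C^\infty(\RR;V)$, as one sees by applying the usual theory \cite{LM} to $u-(A+1)^{-1}f$ and its time derivatives.

\subsection*{Partition of unity}
The spectral norm $c(x,\xi)=|\nu(x)^{1/2}S(\xi)\eps(x)^{-1/2}|$ is, for $|\xi|=1$, the largest wave speed at $x$ in direction $\xi$. We assume that
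\begin{enumerate}
\item[(A3)] $\chi_i:\RR^d\to[0,1]$ are finitely many Lipschitz functions with
\[
\sum\nolimits_i\chi_i^2=1\qquad\text{and}\qquad\sum\nolimits_i c(x,\nabla\chi_i(x))^2\le\kappa^2\qquad\text{a.e. in }\Omega
\]
for some $\kappa>0$, and no point lies in more than $N$ of the patches $\omega_i=\{x\in\Omega:\chi_i(x)>0\}$.
\end{enumerate}
We write $\phi_i=\chi_i^2$. Such a partition always exists. For $H>0$ and $i\in\mathbb Z^d$, let
\begin{equation}\label{eq:cos}
\chi_i(x)=\prod\nolimits_{j=1}^d\cos\frac{\pi(x_j-i_jH)}{2H}\quad\text{if }|x-iH|_\infty<H,\qquad\chi_i(x)=0\quad\text{otherwise}.
\end{equation}
Then $\sum_i\chi_i^2=1$ and $\sum_i|\nabla\chi_i|^2=d\pi^2/(4H^2)$. If $c(x,\xi)\le\bar c\,|\xi|$, then (A3) holds with $N=2^d$ and $\kappa=\pi\sqrt d\,\bar c/(2H)$.

\subsection*{Space discretization}
Our only assumption on the discretization is that
\begin{enumerate}
\item[(A4)] $V_h\subset V$ is a finite-dimensional subspace.
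\end{enumerate}
Fix an integer $m\ge1$, and let $V_i=V_h|_{\omega_i}$ and $X_h=\prod_iV_i^{\,m}$. An element $\bv\in X_h$ has components $v_{i,k}$, $0\le k<m$, where $v_{i,k}$ stands for $\dt^{2k}u$ on $\omega_i$. We always set $v_{i,m}=0$. The physical field is recovered by
\[
R\bv=\sum\nolimits_i\phi_iv_{i,0},\qquad\text{and}\qquad V_h\subset W_h:=RX_h\subset V .
\]

\subsection*{Mass scaling}
On every patch we use the finite-dimensional test space
\[
\Psi_i=\sum\nolimits_{l=2}^{2m}\phi_i^{\,l}V_i\subset V\qquad\text{with norm}\qquad\big(\|\psi\|^2+\kappa^{-2}\|D\psi\|^2\big)^{1/2}.
\]
The dual norm on $\Psi_i'$ is denoted by $\|\cdot\|_{*}$. By \eqref{eq:leibniz}, both $\psi$ and $D\psi$ vanish outside $\omega_i$ for $\psi\in\Psi_i$. We define residuals $r_{i,k}(\bv)\in\Psi_i'$ and weights $\gamma_k$ by
\[
\la r_{i,k}(\bv),\psi\ra=(v_{i,k+1},\psi)+a(v_{i,k},\psi),\qquad\gamma_k=\frac{\kappa^{-2k-2}}{(2k+1)!},\qquad 0\le k<m .
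\]
The scaled mass is the symmetric bilinear form $M=\sum_iM_i$ on $X_h$ given by
\begin{equation}\label{eq:mass}
M_i(\bv,\bv)=\|\chi_iv_{i,0}\|^2+\sum\nolimits_{k=0}^{m-1}\gamma_k^2\,\|r_{i,k}(\bv)\|_*^2 .
\end{equation}
It is block diagonal, since $M_i$ involves only the unknowns of the $i$th patch. To exhibit the added inertia, we introduce the Hilbert space $Y=\prod_i\big(L^2\times(\Psi_i')^m\big)$ and its elements
\[
Z\bv=\Big(\chi_i(v_{i,0}-R\bv),\ \big(\gamma_kr_{i,k}(\bv)\big)_k\Big)_i,\qquad g(t)=\Big(0,\ \big(\gamma_k\dt^{2k}f(t)|_{\Psi_i}\big)_k\Big)_i .
\]
From $\sum_i\phi_i=1$ we get $\sum_i\|\chi_i(v_{i,0}-R\bv)\|^2=\sum_i\|\chi_iv_{i,0}\|^2-\|R\bv\|^2$, and therefore
\begin{equation}\label{eq:split}
M(\bv,\bw)=(R\bv,R\bw)+(Z\bv,Z\bw)_Y .
\end{equation}
For a parameter $\mu\ge0$, of which the values $0$ and $\kappa$ are of main interest, we set
\[
K(\bv,\bw)=a(R\bv,R\bw)+\mu^2(Z\bv,Z\bw)_Y .
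\]
The associated seminorms are $\|\cdot\|_M$ and $|\cdot|_K$.

\subsection*{Time discretization}
We fix $T>0$ and write $t^n=n\tau$. For a sequence $(v^n)$ we put
\[
\dtautau v^n=\frac{v^{n+1}-2v^n+v^{n-1}}{\tau^2},\qquad\dtau v^{n+1/2}=\frac{v^{n+1}-v^n}{\tau},\qquad\widehat v^{\,n+1/2}=\frac{v^{n+1}+v^n}{2}.
\]

\section{Main results}\label{sec:main}

We combine the scaled mass with the modified equation scheme of order $2\ell$ \cite{Joly}, which for $\ell=1$ is the leapfrog scheme.

\begin{method}\label{meth}
The semi-discrete solution is $u_h=R\bu$, where $\bu:\RR\to X_h$ vanishes for $t\le0$ and satisfies
\begin{equation}\label{eq:method}
M(\dtt\bu,\bw)+K(\bu,\bw)=\la f,R\bw\ra+(\dtt g+\mu^2g,Z\bw)_Y\qquad\forall\bw\in X_h .
\end{equation}
Write this system as $\dtt\bu+L\bu=F$ with $L=M^{-1}K$. The fully discrete solution is $u_h^n=R\bu^n$, where $\bu^{-1}=\bu^0=0$ and, for $n\ge0$,
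\begin{equation}\label{eq:step}
\dtautau\bu^n=2\sum_{j=1}^{\ell}\frac{\tau^{2j-2}}{(2j)!}\,\ba_j,\qquad\ba_0=\bu^n,\quad\ba_{j+1}=\dt^{2j}F(t^n)-L\ba_j .
\end{equation}
\end{method}

Only the blocks $M_i$ have to be inverted, and this is done once. For the time step we require that
\begin{enumerate}
\item[(A5)] $\tau\Lambda\le1$, where $\Lambda^2=N(40\,m\kappa)^2+\mu^2$.
\end{enumerate}
The space $V_h$ does not appear in this condition.

To state the error bound, let $\Pi:V\to V_h$ be any bounded linear map. For a smooth function $w:\RR\to V$, put $e_k=(I-\Pi)\dt^{2k}w$ for $k<m$ and $e_m=\dt^{2m}w$, and define
\begin{align*}
\rho_\Pi(w)&=\sqrt N\,\sum\nolimits_{k=0}^{m-1}\gamma_k\big(\|e_{k+1}\|+\kappa\|De_k\|\big),\\
\delta_\Pi(w)&=\int_0^T\|(I-\Pi)\dtt w\|+\|D(I-\Pi)\dt w\|+\rho_\Pi(\dtt w)+\mu\,\rho_\Pi(\dt w)\,dt .
\end{align*}
The quantity $\delta_0(w)$, obtained for $\Pi=0$, does not depend on $V_h$.

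\begin{theorem}\label{thm:main}
Let (A1)--(A4) hold. Then $M$ is positive definite and
\begin{equation}\label{eq:freq}
K(\bv,\bv)\le\Lambda^2M(\bv,\bv)\qquad\forall\bv\in X_h .
\end{equation}
For every $\Pi$ and $0\le t\le T$, the semi-discrete solution satisfies
\begin{equation}\label{eq:err1}
\big(\|\dt(u-u_h)(t)\|^2+\|D(u-u_h)(t)\|^2\big)^{1/2}\le5\,\delta_\Pi(u).
\end{equation}
If also (A5) holds, then \eqref{eq:step} conserves a nonnegative energy while the source vanishes, and for $t^{n+1}\le T$ the error $\mathsf e^n=u(t^n)-u_h^n$ satisfies
\begin{equation}\label{eq:err2}
\max\big\{\|\dtau\mathsf e^{n+1/2}\|,\ \|D\widehat{\mathsf e}^{\,n+1/2}\|\big\}\le5\,\delta_\Pi(u)+\frac{11\,T\,\tau^{2\ell}}{(2\ell+2)!}\,\delta_0(\dt^{2\ell+1}u).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:order}
The first two terms of $\delta_\Pi(u)$ form the usual energy bound for the Galerkin method on $V_h$ with the consistent mass matrix. For $\mu\le\kappa$, the other terms are approximation errors of time derivatives of $u$, weighted with nonpositive powers of $\kappa$, with the single exception of
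\[
\frac{\sqrt N\,\kappa^{-2m}}{(2m-1)!}\int_0^T\|\dt^{2m+2}u\|+\mu\|\dt^{2m+1}u\|\,dt .
\]
For the partition \eqref{eq:cos}, this is $O(H^{2m})$ if $\mu=0$ and $O(H^{2m-1})$ if $\mu=\kappa$. It involves no spatial derivatives, so corners and material interfaces do not reduce its order.
\end{remark}

\subsection*{The discrete spectrum}
Adding mass may move unphysical modes into the low part of the spectrum. A positive $\mu$ prevents this. Suppose that $V$ is compactly embedded in $L^2$, as in acoustics and elasticity on Lipschitz domains. Let $\lambda_j$ and $\lambda_{h,j}$ be the eigenvalues of $A$ and $L$ in increasing order, and let $\Pi$ be the orthogonal projection for the norm $\|v\|_V^2=\|v\|^2+\|Dv\|^2$. Define
\[
\alpha_j=\max\|w-\Pi w\|_V\qquad\text{and}\qquad\rho_j=\max\rho_\Pi(w).
\]
Here $w$ runs through the span of the first $j$ eigenfunctions of $A$ with $\|w\|=1$, and $\dt^{2k}w$ is read as $(-A)^kw$.

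\begin{theorem}\label{thm:eig}
In this setting, $\min\{\lambda_j,\mu^2\}\le\lambda_{h,j}\le\Lambda^2$ for all $j\le\dim X_h$. If $\alpha_j\le1/2$, then
\[
\lambda_{h,j}\le\lambda_j+4(1+\lambda_j)\,\alpha_j^2+2\mu^2\rho_j^2 .
\]
\end{theorem}

\subsection*{The reduced scheme}
For $\mu=0$ the patch unknowns can be eliminated. What remains is a mass scaling in the traditional sense, with an unchanged stiffness form.

\begin{theorem}\label{thm:red}
Let (A1)--(A4) hold and $\mu=0$. Then $B=RM^{-1}R^\top:W_h'\to W_h$ is symmetric, positive definite, and a sum of one operator per patch. It satisfies $\la B^{-1}w,w\ra\ge\|w\|^2$ on $W_h$, and
\begin{equation}\label{eq:red}
\dtt u_h+BAu_h=RF .
\end{equation}
The sequence $u_h^n$ is obtained by applying the recursion \eqref{eq:step} directly to \eqref{eq:red}.
\end{theorem}

Our last result shows that the size $m/H$ of the frequency bound cannot be improved by any symmetric scheme of the same order and reach. For $y\in L^2$, let $D^\top y$ denote the functional $w\mapsto(y,Dw)$.

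\begin{theorem}\label{thm:lower}
Let $D=\nabla$, $\eps=\nu=1$, $G=(-2H,2H)^d$, and $G'=(-4H,4H)^d\subset\Omega$. Let $W\subset V$ be finite-dimensional and $B:W'\to W$ be symmetric and positive semidefinite. Assume that
\begin{equation}\label{eq:exact}
BD^\top(1_{G'}\nabla q)=-\Delta q\quad\text{on }G\qquad\text{for all polynomials $q$ of degree}\le2m+1 .
\end{equation}
Then the largest eigenvalue of $BA$ on $W$ is at least $c_d\,m^2/H^2$, where $c_d>0$ depends only on $d$. The operator $B$ of Theorem~\ref{thm:red} with the partition \eqref{eq:cos} satisfies \eqref{eq:exact} if $V_h|_{G'}$ contains the polynomials of degree $\le 2m-1$.
\end{theorem}

Condition \eqref{eq:exact} says that the acceleration on $G$ of a polynomial displacement is computed exactly from the stresses on $G'$.

\section{Proof of stability and convergence}\label{sec:proofs}

Throughout this section, (A1)--(A4) are assumed. We begin with the local estimate on which everything else depends.

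\subsection{A weighted Bernstein inequality}
We will use Bernstein's inequality \cite[Ch.~4]{DL} in the form $|q'(0)|\le n\max_{[-1,1]}|q|$ for real polynomials $q$ of degree at most $n$.

\begin{lemma}\label{lem:bernstein}
For all $\bv\in X_h$ and all $i$,
\[
\|\phi_iDv_{i,0}\|\le20\,(2m-1)\,\kappa\,M_i(\bv,\bv)^{1/2}.
\]
\end{lemma}

The idea is as follows. If the residuals vanish, then $\sum_kt^{2k+1}v_{i,k}/(2k+1)!$ behaves like a solution of the wave equation that is a polynomial in time. Its energy on the surfaces $t=s\chi_i(x)/\kappa$ is controlled by the data at $t=0$, and Bernstein's inequality then bounds the derivative with respect to $s$.

\begin{proof}
We drop the index $i$, choose representatives $v_k\in V_h$, and put $\beta=M_i(\bv,\bv)^{1/2}$. Replacing $\nu$ by $\kappa^{-2}\nu$ and $v_k$ by $\kappa^{-2k}v_k$, we may assume $\kappa=1$. This leaves $\beta$ unchanged and divides the left-hand side by $\kappa$. By (A3), multiplication by $\sigma=S(\nabla\chi)$ then satisfies $\|\sigma v\|\le\|v\|$.

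\smallskip\noindent\emph{Step 1: An energy identity.}
For $s\in\RR$, with sums over $0\le k<m$, define
\[
W(s)=\sum_k\frac{(s\chi)^{2k+1}}{(2k+1)!}v_k,\qquad P(s)=\sum_k\frac{(s\chi)^{2k}}{(2k)!}v_k,\qquad Q(s)=\sum_k\frac{(s\chi)^{2k+1}}{(2k+1)!}Dv_k .
\]
A prime denotes the derivative in $s$. We have
\begin{equation}\label{eq:WPQ}
W'=\chi P,\qquad DW=Q+s\sigma P,\qquad\chi DP=Q'+s\sigma P' .
\end{equation}
The second identity is the product rule \eqref{eq:leibniz}. The third follows by differentiating it and using $DW'=\chi DP+\sigma P$. Since $v_m=0$, we also have
\[
P'=\chi\sum_k\frac{(s\chi)^{2k+1}}{(2k+1)!}v_{k+1}\qquad\text{and}\qquad Q'=\chi\sum_k\frac{(s\chi)^{2k}}{(2k)!}Dv_k .
\]
The function $\psi_k(s)=\chi^{2k+3}W(s)$ is a combination of $\phi^{k+l+2}v_l$, $0\le l<m$, and thus belongs to $\Psi$. We may therefore consider
\[
\Gamma(s)=\sum_k\frac{s^{2k+1}}{(2k+1)!}\la r_k,\psi_k'(s)\ra .
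\]
Here $\psi_k'=\chi^{2k+4}P$ and $D\psi_k'=\chi^{2k+4}DP+\big((2k+1)+3\big)\chi^{2k+3}\sigma P$. Inserting the definition of $r_k$ and then using \eqref{eq:WPQ}, we find
\begin{align*}
\Gamma&=(\chi^2P',P)+(Q,\chi^3DP)+s(\chi^2Q',\sigma P)+3(\chi^2Q,\sigma P)\\
&=(\chi^2P',P)+(\chi^2Q,Q')+s(\chi^2Q,\sigma P')+s(\chi^2Q',\sigma P)+3(\chi^2Q,\sigma P).
\end{align*}
For $\mathcal E=\|\chi P\|^2+\|\chi Q\|^2+2s(\chi Q,\sigma\chi P)$, this means that
\begin{equation}\label{eq:tent}
\mathcal E'=2\Gamma-4(\chi Q,\sigma\chi P),\qquad\mathcal E(0)=\|\chi v_0\|^2\le\beta^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: The residual term.}
Let $\zeta^2$ be the maximum of $\|\chi P\|^2+\|\chi Q\|^2$ over $|s|\le1/6$. This function is even, so the maximum is attained in $[0,1/6]$. For $s$ in this interval, \eqref{eq:WPQ} and $W(0)=0$ give $\|W\|\le\zeta/6$ and $\|\chi DW\|\le7\zeta/6$. As $0\le\chi\le1$, it follows that
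\[
\|\psi_k\|+\|D\psi_k\|\le\|\chi DW\|+(2k+4)\|W\|\le\tfrac16(2k+11)\,\zeta .
\]
Integration by parts yields
\[
\int_0^s\Gamma=\sum_k\Big(\frac{s^{2k+1}}{(2k+1)!}\la r_k,\psi_k(s)\ra-\int_0^s\frac{t^{2k}}{(2k)!}\la r_k,\psi_k(t)\ra\,dt\Big).
\]
By \eqref{eq:mass} we have $\|r_k\|_*/(2k+1)!\le\beta$, and hence
\begin{equation}\label{eq:Gamma}
\Big|\int_0^s\Gamma\Big|\le2\beta\zeta\sum_{k\ge0}\frac{2k+11}{36^{k+1}}=2\beta\zeta\Big(\frac{11}{35}+\frac{2}{35^2}\Big)\le\tfrac23\beta\zeta .
\end{equation}

\smallskip\noindent\emph{Step 3: Conclusion.}
We integrate \eqref{eq:tent} up to a point where the maximum $\zeta^2$ is attained. With \eqref{eq:Gamma} and $2|(\chi Q,\sigma\chi P)|\le\|\chi P\|^2+\|\chi Q\|^2$, we obtain
\[
\tfrac56\zeta^2\le\beta^2+\tfrac43\beta\zeta+\tfrac13\zeta^2,
\]
which implies $\zeta\le\frac{10}3\beta$. Now $\chi Q(s)$ is a polynomial in $s$ of degree at most $2m-1$, its norm is at most $\zeta$ for $|s|\le1/6$, and $\chi Q'(0)=\phi Dv_0$. Bernstein's inequality for $s\mapsto(\chi Q(s/6),\phi Dv_0)$ gives $\|\phi Dv_0\|\le6(2m-1)\zeta\le20(2m-1)\beta$.
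\end{proof}

\subsection{Discrete stability}
The local estimate now yields the first assertions of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:freq}
The form $M$ is positive definite, and \eqref{eq:freq} holds.
\end{lemma}

\begin{proof}
If $M_i(\bv,\bv)=0$, then $v_{i,0}=0$ and all $r_{i,k}(\bv)$ vanish. If $v_{i,k}=0$, then testing $r_{i,k}(\bv)$ with $\phi_i^2v_{i,k+1}\in\Psi_i$ gives $v_{i,k+1}=0$. By induction, $M$ is definite. Next, \eqref{eq:leibniz} shows that
\[
DR\bv=\sum\nolimits_i\phi_iDv_{i,0}+2\sum\nolimits_iS(\nabla\chi_i)\chi_iv_{i,0}.
\]
We apply the Cauchy--Schwarz inequality pointwise to both sums. By (A3) and Lemma~\ref{lem:bernstein},
\[
\|DR\bv\|\le\sqrt N\Big(\sum_i\|\phi_iDv_{i,0}\|^2\Big)^{1/2}+2\kappa\Big(\sum_i\|\chi_iv_{i,0}\|^2\Big)^{1/2}\le40\,m\sqrt N\kappa\,\|\bv\|_M .
\]
Since $\|Z\bv\|_Y\le\|\bv\|_M$ by \eqref{eq:split}, the claim follows.
\end{proof}

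Without source, \eqref{eq:step} reads $\dtautau\bu^n+L_\tau\bu^n=0$, where
\[
L_\tau=2\sum\nolimits_{j=1}^\ell(-1)^{j-1}\frac{\tau^{2j-2}}{(2j)!}L^j .
\]

\begin{lemma}\label{lem:leap}
Let (A5) hold, and let $\dtautau\theta^n+L_\tau\theta^n=\mathbf d^n$ in $X_h$ for $n\ge0$. Then the energy $E^{n+1/2}=\|\dtau\theta^{n+1/2}\|_M^2+M(L_\tau\theta^{n+1},\theta^n)$ is nonnegative, and it is unchanged in steps with $\mathbf d^n=0$. If $\theta^{-1}=\theta^0=0$, then
\[
\big(\|\dtau\theta^{n+1/2}\|_M^2+|\widehat\theta^{\,n+1/2}|_K^2\big)^{1/2}\le\tfrac43\sum\nolimits_{k=0}^n\tau\|\mathbf d^k\|_M .
\]
\end{lemma}

\begin{proof}
The operator $L$ is self-adjoint with respect to $M$, and $0\le\tau^2L\le1$ by \eqref{eq:freq} and (A5). The sum defining $L_\tau$ is thus alternating with decreasing terms, so that $\frac{11}{12}L\le L_\tau\le L$. Omitting the index $n+\frac12$, we get
\[
E=\|\dtau\theta\|_M^2-\tfrac{\tau^2}4M(L_\tau\dtau\theta,\dtau\theta)+M(L_\tau\widehat\theta,\widehat\theta)\ge\tfrac34\big(\|\dtau\theta\|_M^2+|\widehat\theta|_K^2\big).
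\]
Testing the recursion with $\theta^{n+1}-\theta^{n-1}$ gives
\[
E^{n+1/2}-E^{n-1/2}=\tau M(\mathbf d^n,\dtau\theta^{n+1/2}+\dtau\theta^{n-1/2}).
\]
Hence $\sqrt E$ grows by at most $\frac2{\sqrt3}\tau\|\mathbf d^n\|_M$ in the $n$th step, and summation finishes the proof.
\end{proof}

\subsection{Consistency}
We compare $\bu$ with the function $\bu^\Pi$ whose components are $u^\Pi_{i,k}=(\Pi\dt^{2k}u)|_{\omega_i}$, $0\le k<m$.

\begin{lemma}\label{lem:cons}
We have $R\bu^\Pi=\Pi u$ and $\|\dt^j(g-Z\bu^\Pi)\|_Y\le\rho_\Pi(\dt^ju)$ for all $j\ge0$.
\end{lemma}

\begin{proof}
The first claim follows from $\sum_i\phi_i=1$, and it shows that the $L^2$ components of $Z\bu^\Pi$ vanish. Differentiating \eqref{eq:weak} $2k$ times, we obtain for $\psi\in\Psi_i$
\[
\la\dt^{2k}f-r_{i,k}(\bu^\Pi),\psi\ra=(e_{k+1},\psi)+a(e_k,\psi),
\]
with $e_k$ formed from $w=u$. For $k=m-1$ this uses $u_{i,m}^\Pi=0$ and $e_m=\dt^{2m}u$. The dual norm of this functional is at most $\|e_{k+1}\|_{\omega_i}+\kappa\|De_k\|_{\omega_i}$. The triangle inequality and $\sum_i\|\cdot\|_{\omega_i}^2\le N\|\cdot\|^2$ give the bound for $j=0$. The general case follows by replacing $u,f$ with $\dt^ju,\dt^jf$.
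\end{proof}

\subsection{Error estimates}
We now complete the proof of Theorem~\ref{thm:main}. The key observation is that \eqref{eq:method} is a conforming Galerkin method in $V\times Y$. On this space we use the scalar product of $L^2\times Y$ and the form
\[
b\big((v,y),(v',y')\big)=a(v,v')+\mu^2(y,y')_Y
\]
with seminorm $|\cdot|_b$. For $J=(R,Z)$ we have $M(\bv,\bw)=(J\bv,J\bw)$ and $K(\bv,\bw)=b(J\bv,J\bw)$. By \eqref{eq:weak}, the right-hand side of \eqref{eq:method} equals $(\dtt U,J\bw)+b(U,J\bw)$ with $U=(u,g)$.

\smallskip\noindent\emph{Semi-discrete error.}
Let $\eta=U-J\bu^\Pi$ and $\xi=\bu-\bu^\Pi$. Both vanish for $t\le0$, and
\[
M(\dtt\xi,\bw)+K(\xi,\bw)=(\dtt\eta,J\bw)+b(\eta,J\bw)\qquad\forall\bw\in X_h .
\]
By Lemma~\ref{lem:cons}, we have for $t\le T$
\begin{equation}\label{eq:eta}
\|\dt\eta(t)\|+|\eta(t)|_b\le\int_0^T\|\dtt\eta\|+|\dt\eta|_b\,dt\le\delta_\Pi(u).
\end{equation}
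Put $\Xi^2=\|\dt\xi\|_M^2+|\xi|_K^2$. Testing with $\bw=\dt\xi$ and integrating the last term by parts in time, we get
\[
\tfrac12\Xi(t)^2=b(\eta(t),J\xi(t))+\int_0^t(\dtt\eta,J\dt\xi)-b(\dt\eta,J\xi)\,dt'\le2\,\delta_\Pi(u)\max_{[0,T]}\Xi .
\]
Consequently
\begin{equation}\label{eq:xi}
\max\nolimits_{[0,T]}\Xi\le4\,\delta_\Pi(u).
\end{equation}
Since $u-u_h$ is the first component of $\eta-J\xi$, the bounds \eqref{eq:eta} and \eqref{eq:xi} imply \eqref{eq:err1}.

\smallskip\noindent\emph{Time discretization error.}
The function $\dt^{2\ell+1}\bu$ solves \eqref{eq:method} for the source $\dt^{2\ell+1}f$. Applying \eqref{eq:xi} to it with $\Pi=0$ gives
\[
\max\nolimits_{t\le T}\|\dt^{2\ell+2}\bu\|_M\le4\,\delta_0(\dt^{2\ell+1}u).
\]
If the recursion in \eqref{eq:step} is started from $\ba_0=\bu(t^n)$, it produces $\ba_j=\dt^{2j}\bu(t^n)$. By Taylor's formula, $\theta^n=\bu(t^n)-\bu^n$ therefore satisfies the hypotheses of Lemma~\ref{lem:leap}, with $\theta^{-1}=\theta^0=0$ and
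\[
\|\mathbf d^n\|_M\le\frac{8\,\tau^{2\ell}}{(2\ell+2)!}\,\delta_0(\dt^{2\ell+1}u)\qquad\text{for }t^{n+1}\le T .
\]
Finally, $\mathsf e^n=(u-u_h)(t^n)+R\theta^n$. The first part is bounded by \eqref{eq:err1}. For the second we use Lemma~\ref{lem:leap} together with $\|R\bv\|\le\|\bv\|_M$ and $\|DR\bv\|\le|\bv|_K$. As $\frac43\cdot8\le11$, this proves \eqref{eq:err2}. \qed

\subsection*{Estimates of Theorem~\ref{thm:eig}}
The bound $\lambda_{h,j}\le\Lambda^2$ is \eqref{eq:freq}. Every $j$-dimensional subspace of $X_h$ contains some $\bv\neq0$ for which $R\bv$ is orthogonal to the first $j-1$ eigenfunctions of $A$. For this element, \eqref{eq:split} gives
\[
K(\bv,\bv)\ge\lambda_j\|R\bv\|^2+\mu^2\|Z\bv\|_Y^2\ge\min\{\lambda_j,\mu^2\}\,M(\bv,\bv),
\]
and the lower bound follows from the min--max principle.

For the upper bound we adapt the classical argument of \cite[Ch.~6]{SF}. Let $w$ lie in the span of the first $j$ eigenfunctions with $\|w\|=1$, and define $\bw$ by $w_{i,k}=(\Pi(-A)^kw)|_{\omega_i}$. The proof of Lemma~\ref{lem:cons} with $f=0$ shows that $R\bw=\Pi w$ and $\|Z\bw\|_Y\le\rho_j$. The function $z=(A+1)^{-1}w$ lies in the same span and has $\|z\|\le1$. Hence
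\[
(w,w-\Pi w)=(z-\Pi z,w-\Pi w)_V\le\alpha_j^2,\qquad\text{so that}\qquad\|\Pi w\|^2\ge1-2\alpha_j^2\ge\tfrac12 .
\]
In particular, the linear map $w\mapsto\bw$ is injective. Using $\|\Pi w\|_V^2\le1+\lambda_j$, we obtain
\[
\frac{K(\bw,\bw)}{M(\bw,\bw)}\le\frac{1+\lambda_j+\mu^2\rho_j^2}{\|\Pi w\|^2}-1\le(1+\lambda_j)(1+4\alpha_j^2)+2\mu^2\rho_j^2-1 .
\]
The min--max principle gives the assertion. \qed

\section{Algebraic properties}\label{sec:algebra}

The blocks \eqref{eq:mass} are computed by finite-dimensional linear algebra on the patches. If $\mathsf G$ is the Gram matrix of a spanning set of $\Psi_i$, and $\mathsf r$ is the vector of values of $r\in\Psi_i'$ on this set, then $\|r\|_*^2=\mathsf r^\top\mathsf G^{+}\mathsf r$ with the pseudo-inverse $\mathsf G^+$. No basis of $W_h$ is needed, so linear dependence among the spaces $\phi_iV_i$ does no harm. The scaling also preserves the balance laws of the original discretization.

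\begin{lemma}
If $z\in V_h$ and $Dz=0$, then $\dtt(u_h,z)=\la f,z\ra$.
\end{lemma}

\begin{proof}
Let $w_{i,0}=z|_{\omega_i}$ and $w_{i,k}=0$ for $k\ge1$. Then $R\bw=z$ and $Z\bw=0$. Now use $\bw$ in \eqref{eq:method} and recall \eqref{eq:split}.
\end{proof}

For rigid motions $z$, this is the balance of linear and angular momentum. For the discrete gradients in an edge element space, it is the discrete Gauss law.

\subsection*{Algebraic reduction}
We prove Theorem~\ref{thm:red}, arguing as in \cite[Sec.~5]{RE}. Since $M$ is block diagonal, $B=\sum_iR_iM_i^{-1}R_i^\top$ with $R_i\bv=\phi_iv_{i,0}$. The $i$th term evaluates a functional on $\phi_iV_i$ only and returns an element of $\phi_iV_i$. Because $R$ maps onto $W_h$, the operator $B$ is positive definite. For $w\in W_h$, the element $\bv=M^{-1}R^\top B^{-1}w$ satisfies $R\bv=w$, and by \eqref{eq:split}
\[
\la B^{-1}w,w\ra=M(\bv,\bv)\ge\|w\|^2 .
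\]
For $\mu=0$ we have $K=R^\top AR$ and thus $RL=BAR$. Applying $R$ to $\dtt\bu+L\bu=F$ and to \eqref{eq:step} gives the remaining assertions. \qed

\subsection*{Optimality of the frequency bound}
We turn to Theorem~\ref{thm:lower}. The operator $DBD^\top$ is symmetric and positive semidefinite on $L^2(\Omega)^d$, and it has the same nonzero eigenvalues as $BD^\top D=BA$. Its norm is therefore the largest eigenvalue $\lambda_{\max}$ of $BA$, and \eqref{eq:exact} implies
\[
\|\nabla\Delta q\|_{L^2(G)}\le\lambda_{\max}\|\nabla q\|_{L^2(G')} .
\]
Choose $q=q(x_1)$ with $q'(x_1)=\mathcal T_n(x_1/4H)$, where $\mathcal T_n$ is the Chebyshev polynomial of degree $n=2m$. With $I=(-\frac12,\frac12)$, we obtain
\[
\lambda_{\max}\ge2^{-d/2}(4H)^{-2}\,\|\mathcal T_n''\|_{L^2(I)} .
\]
On $I$ we have $|s\mathcal T_n'|\le n$ and $(1-s^2)\mathcal T_n''=s\mathcal T_n'-n^2\mathcal T_n$. Hence $\|\mathcal T_n''\|_{L^2(I)}\ge n^2\|\mathcal T_n\|_{L^2(I)}-n$. Since $\|\mathcal T_n\|_{L^2(I)}^2\to\frac12$ and $\mathcal T_n''\ne0$ for $n\ge2$, the quotient $\|\mathcal T_n''\|_{L^2(I)}/n^2$ has a positive lower bound for $n\ge2$. This proves the first claim.

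To verify \eqref{eq:exact} for our operator, note that every patch $\omega_i$ meeting $G$ is compactly contained in $G'$. On such a patch set $v_{i,k}=-\Delta^{k+1}q\in V_i$. This is consistent with $v_{i,m}=0$, because $\Delta^{m+1}q=0$. Integration by parts gives $r_{i,k}(\bv)=0$ and
\[
M_i(\bv,\bw)=(-\Delta q,\phi_iw_{i,0})=(1_{G'}\nabla q,\nabla R_i\bw)\qquad\forall\bw .
\]
The $i$th term of $BD^\top(1_{G'}\nabla q)$ thus equals $-\phi_i\Delta q$, and summation over $i$ yields \eqref{eq:exact}. \qed

\section{Applications}\label{sec:appl}

We spell out the consequences of Theorem~\ref{thm:main} in three situations, always with $\mu\le\kappa$.

\subsection*{Small and degenerate cells}
With the partition \eqref{eq:cos}, condition (A5) holds whenever
\begin{equation}\label{eq:cfl}
C_d\,m\,\bar c\,\tau\le H ,
\end{equation}
where $C_d$ depends only on the dimension. The patches need not be aligned with the mesh, which may contain slivers, cut cells, or arbitrary anisotropic grading. Given any $\tau$, choose $H$ with equality in \eqref{eq:cfl}, and take $\mu=0$ and $\ell=m$. Information then travels a distance of order $m^2\bar c\,\tau$ per step, and by Remark~\ref{rem:order} the error consists of approximation errors in $V_h$ and a term $O(\tau^{2m})$ that is uniform in $V_h$. For each fixed order, the necessary condition of \cite{CFL} is thus attained up to a constant on every mesh.

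\subsection*{High polynomial degree}
Let $V_h$ be a Lagrange or N\'ed\'elec space of degree $p$ on an unstructured mesh of size $h$, and take $H=h$ and $m=\lceil(p+1)/2\rceil$. Then all frequencies are bounded by $C_d'\,p\,\bar c/h$, including those due to boundaries and interfaces. The additional term in Remark~\ref{rem:order} is $O(h^p)$ or smaller, so the energy error keeps the order $h^p$ whenever $V_h$ approximates $u$ and its time derivatives to that order. Time steps of size $h/p$, sought in \cite{AZHL,WH} on structured grids, are therefore available on arbitrary meshes, and Theorem~\ref{thm:lower} shows that this is the correct scale.

\subsection*{Thin structures and stiff inclusions}
For three-dimensional elasticity on a thin shell, the step \eqref{eq:cfl} does not depend on the thickness. The bound \eqref{eq:err1} contains neither a Korn constant nor a Gronwall factor. It can therefore be used on the long time scale of bending motions, and the scaling adds no locking to that already present in $V_h$. Moreover, (A3) involves the wave speed only where $\nabla\chi_i\neq0$. If the $\chi_i$ are chosen constant on an inclusion, then its stiffness has no influence on the time step.

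\section{Discussion}\label{sec:discussion}

We have shown that locality, a mesh-independent time step, and Galerkin accuracy are compatible for linear wave equations, to any order and for every conforming space.

The price is the passage from $V_h$ to $W_h$ and the use of $m\sum_i\dim V_i$ local unknowns. Some enlargement is unavoidable under (A4) alone: a space of global polynomials contains no locally supported functions, so no nonzero local operator maps into it. We do not decide whether it can be avoided for particular finite element spaces on degenerate meshes. The work per step is proportional to the number of patches if $m$, $\ell$, and the dimensions of the $V_i$ are bounded and the partition is \eqref{eq:cos}. Patches that contain many cells lead to large, although independent, blocks.

The analysis assumes exact integration, and the constant $40$ in (A5) has not been optimized. We make no claim about practical efficiency. Theorem~\ref{thm:eig} excludes spurious low modes only for $\mu>0$ and compact embeddings. For Maxwell's equations we obtain convergence in the time domain and the discrete Gauss law, but not spectral correctness.

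\end{document}
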